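\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sF}{\bm{F}}
\newcommand{\sG}{\bm{G}}
\newcommand{\sH}{\bm{H}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\bigl\langle#1\bigr\rangle}

\title[Gaussian Zeros as Sets of Uniqueness]
{Gaussian Zeros as Sets of Uniqueness:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman, Bargmann, Fock, Gaussian, random, zero set}

\begin{document}

\begin{abstract}
Lyons and Zhai proved that if a Gaussian power series a.s.\ lies outside a
weighted Bergman or Bargmann--Fock space, then its zeros a.s.\ form a set of
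uniqueness for that space. We give a simpler proof, based on the inequality
$\log x\le x$, the sub-mean value inequality, and Fatou's lemma. These show
that evaluation at the origin is bounded on the whole of a certain vector
space, and hence vanishes there. The same lines prove the theorem of Lyons and
Zhai on unions of zero sets, and a small variation gives their quantitative
estimate without Slepian's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Power series with independent Gaussian coefficients have long served as
examples in function theory, and their zeros are now a subject in their own
right; see the books of Kahane \cite{Kahane} and of Hough, Krishnapur, Peres,
and Vir\'ag \cite{HKPV}. Shapiro \cite{Shapiro79} proposed using these zeros to
tell Bergman spaces apart. His conjecture about them was proved by Lyons and
Zhai \cite{LZ}, in a form that also covers Bargmann--Fock spaces. The purpose
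of this note is to simplify that proof. We review earlier work in
Subsection~\ref{S.history} and compare the two arguments in
Subsection~\ref{S.approach}. For background on the spaces, see \cite{HKZ} and
\cite{Zhu12}.

Fix a nonzero finite measure $\mu$ on $(0,\infty)$, and let $R\in(0,\infty]$ be
the supremum of its support. We assume throughout that $\mu(\{R\})=0$, so that
$\mu$ is carried by $(0,R)$. Put $D:=\{z\in\C\,;\,|z|<R\}$. For
$0<p<\infty$, the space $A^p(\mu)$ consists of the analytic functions $f$ on
$D$ for which
\[
\norm{f}_p^p:=\int_0^R\!\int_0^1|f(re^{2\pi i\theta})|^p\,d\theta\,d\mu(r)
\]
is finite. It is a \dfn{weighted Bergman space} if $R=1$ and a \dfn{weighted
Bargmann--Fock space} if $R=\infty$. We write $Z(f)$ for the zeros of $f$,
counted with multiplicity. A multiset $W$ is a \dfn{set of uniqueness} for
$A^p(\mu)$ if no $f\in A^p(\mu)$ other than $0$ has $Z(f)\supseteq W$.

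Let $\zeta_0,\zeta_1,\dots$ be independent \dfn{standard complex Gaussian}
random variables, that is, with density $e^{-|z|^2}/\pi$. Given $a_n\ge0$ with
$\limsup_n a_n^{1/n}\le 1/R$, define
\[
\sF(z):=\sum_{n=0}^\infty a_n\zeta_nz^n
\qquad\text{and}\qquad
\sigma(r):=\Bigl(\sum_{n=0}^\infty a_n^2r^{2n}\Bigr)^{1/2}.
\]
The condition on $a_n$ says exactly that $\sF$ a.s.\ converges on
$D$.\footnote{In \cite[Theorem 1.1]{LZ}, the condition is written as
$\limsup_n a_n^{1/n}<\infty$, and convergence on $D$ is implicit in the
definition of $\sF$.} Here is the main theorem of \cite{LZ}.

\begin{thm}[Lyons--Zhai]\label{t.main}
Let $0<p<\infty$. If $\sigma\notin L^p(\mu)$, then a.s.\ $Z(\sF)$ is a set of
uniqueness for $A^p(\mu)$.
\end{thm}

The hypothesis cannot be weakened: if $\sigma\in L^p(\mu)$, then
$\E\bigl[\norm{\sF}_p^p\bigr]<\infty$ by Tonelli's theorem, so $\sF$ itself
a.s.\ belongs to $A^p(\mu)$.

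Our proof does not pass through a quantitative estimate, but one can be read
off from it. For $0<s\le R$, put
\[
m(s):=\int_{(0,s)}\sigma(r)^p\,d\mu(r)\,,
\]
and define $\norm{f}_{p,s}$ like $\norm{f}_p$, with $r$ restricted to $(0,s)$.
The following gives the bound of \cite[Theorem 1.3]{LZ}, with the same
constant.

\begin{thm}\label{t.quant}
Let $0<p<\infty$ and $0<s\le R$. Suppose that $a_0>0$ and $0<m(s)<\infty$.
There is a random variable $X>0$ with $\E[X]\le\sqrt\pi$ such that a.s.,
\[
|f(0)|\le \frac{a_0X}{m(s)^{1/p}}\,\norm{f}_{p,s}
\]
for every analytic $f$ on $D$ whose zeros include those of $\sF$ in
$\{|z|<s\}$.
\end{thm}

Lyons and Zhai also treat $Z(\sF^N+b)$ for analytic $b$
\cite[Theorem 1.4]{LZ}. When $b\equiv-1$, this is the union of the zero sets of
$N$ translates of $\sF$. Our proof covers that result, and any monic polynomial
in $\sF$, with one extra line.

\begin{thm}\label{t.union}
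Let $0<p<\infty$ and $N\ge1$. Let $b_1,\dots,b_N$ be nonrandom analytic
functions on $D$, and put $\sH:=\sF^N+b_1\sF^{N-1}+\dots+b_N$. If
$\sigma\notin L^p(\mu)$, then a.s.\ $Z(\sH)$ is a set of uniqueness for
$A^{p/N}(\mu)$.
\end{thm}

\subsection{History of the Theorem}\label{S.history}

Horowitz \cite{Horowitz} discovered that the zero sets of the Bergman space
$A^p$ vary with $p$, and that a union of two of them need not be a third.
Shapiro \cite{Shapiro77} extended the first fact to general radial weights. In
\cite{Shapiro79}, building on an idea of Rudin \cite{Rudin}, he turned to
Gaussian series. He considered $\sigma\in L^p(\mu)$ lying in no $L^q(\mu)$ with
$q>p$, and asserted that $Z(\sF)$ is then a.s.\ a set of uniqueness for all
these $A^q(\mu)$. He conjectured the case $R=1$ of Theorem~\ref{t.main}. Lyons
and Zhai proved the conjecture, pointed out a gap in the proof of the earlier
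assertion, and used the case $R=\infty$ to answer a question of Zhu
\cite{Zhu93,Zhu12}.

There has been related work since. Kononova \cite{Kononova} studied zeros with
random arguments in Fock-type spaces. Abakumov, Chalendar, and Poltoratski
\cite{ACP} used Gaussian series to study unions of zero sets of functions with
$p$-summable coefficients. Hou and Yang \cite{HY} characterized the sets of
uniqueness of the classical Bargmann--Fock space in terms of Jensen measures
and relative entropy. The simplest earlier proof of Theorem~\ref{t.main} that
we know is still the shortcut in \cite[Remark 2.1]{LZ}, which we now recall.

\subsection{The Approach of Lyons and Zhai}\label{S.approach}

When $0<m(s)<\infty$, denote by
\begin{equation}\label{e.average}
\av{\varphi}_s:=\frac1{m(s)}\int_{(0,s)}\int_0^1
\varphi(re^{2\pi i\theta})\,d\theta\;\sigma(r)^p\,d\mu(r)
\end{equation}
the average of $\varphi$ with respect to a rotation-invariant probability
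measure on $\{0<|z|<s\}$. We regard $\sigma$ as the function
$z\mapsto\sigma(|z|)$ on $D$.

The argument of \cite{LZ} is organized around the geometric means of $\sF$,
through
\[
J_s:=\int_{(0,s)}\exp\Bigl(\int_0^1\log|\sF(re^{2\pi i\theta})|^p\,d\theta\Bigr)
\,d\mu(r)\,.
\]
After a reduction to $a_0\ne0$ and $f(0)\ne0$, it shows for
$Z(f)\supseteq Z(\sF)$ that
\[
\frac{|f(0)|}{|\sF(0)|\,\norm{f}_{p,s}}
\;\le\; J_s^{-1/p}
\;\le\; \frac{\av{\sigma/|\sF|}_s}{m(s)^{1/p}}\,.
\]
The first inequality uses the arithmetic mean-geometric mean inequality and
Jensen's formula for both $f$ and $\sF$. The second uses H\"older's inequality
and then the arithmetic mean-geometric mean inequality again.
Theorem~\ref{t.main} follows by taking expectations in the second inequality
and letting $s\uparrow R$. For the quantitative bound, they also use Kahane's
version of Slepian's lemma.

We take from \cite{LZ} the weighted average \eqref{e.average} and the fact that
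only the law of $\sF$ at single points matters. We dispense with $J_s$ and with
all three convexity inequalities for integrals. They serve to produce a bound
on $|f(0)|$ that is proportional to the norm of $f$, and this is more than is
needed. The competing functions $f$ form a vector space, so \emph{any} finite
bound on $|(f/\sF)(0)|$ that holds for all of them forces $(f/\sF)(0)=0$. For
such a bound, the pointwise inequality $\log x\le x$ suffices.

The individual devices are familiar. Improving an inequality by rescaling is
what Tao \cite{Tao} calls amplification. Testing $\log|g|$ against a measure
that satisfies the sub-mean value inequality is the easy half of the method of
Jensen measures; see Khabibullin \cite{Khabibullin}, and compare our
\eqref{e.key} with the entropy inequality in \cite[Lemma 1.3]{HY}. Control of
Gaussian zeros through the integrability of $\log|\zeta_0|$ also underlies
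Sodin's Offord-type estimate \cite{Sodin}.

\section{Proofs}

We first prove Theorem~\ref{t.main}; the other two proofs are variations on
it. From complex analysis, we use only the sub-mean value inequality: for
analytic $g$, the mean of $\log|g|$ over a circle centered at $0$ is at least
$\log|g(0)|$. As usual, $\log^+x:=\max\{\log x,0\}$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
By hypothesis, $\sigma>0$ on $(0,R)$, and $m(s)$ is finite for $s<R$ and tends
to $\infty$ as $s\uparrow R$. Let $s$ increase to $R$ along a fixed sequence on
which $m(s)>0$, and put
\[
L:=\liminf_{s}\,\av{\log^+(\sigma/|\sF|)}_s\,.
\]
At each point of $D\setminus\{0\}$, the ratio $\sF/\sigma$ is a standard complex
Gaussian. Hence the theorems of Fatou and Tonelli give
$\E[L]\le\E\bigl[\log^+(1/|\zeta_0|)\bigr]<\infty$. Fix an outcome for which
$\sF$ converges on $D$ and $L<\infty$; in particular, $\sF\not\equiv0$.

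Every $f\in A^p(\mu)$ with $Z(f)\supseteq Z(\sF)$ has the form $g\sF$, where
$g$ belongs to the vector space
\[
V:=\{g\text{ analytic on }D\,;\,g\sF\in A^p(\mu)\}\,.
\]
Let $g\in V$. Since $\log x\le x$, we have, away from $0$ and the zeros of
$\sF$,
\[
\log|g|=\frac1p\log\frac{|g\sF|^p}{\sigma^p}+\log\frac{\sigma}{|\sF|}
\le\frac{|g\sF|^p}{p\,\sigma^p}+\log^+\frac{\sigma}{|\sF|}\,.
\]
Average this as in \eqref{e.average}. By the sub-mean value inequality,
\begin{equation}\label{e.key}
\log|g(0)|\le\frac{\norm{g\sF}_p^p}{p\,m(s)}+\av{\log^+(\sigma/|\sF|)}_s\,.
\end{equation}
Letting $s\uparrow R$, we get $|g(0)|\le e^L$. This holds for every $g\in V$,
and so for every multiple of $g$. Therefore $g(0)=0$.

It follows that $g/z$ is analytic. It again lies in $V$, because $g\sF/z$ is
bounded near $0$, where $\mu$ is finite, and $1/z$ is bounded elsewhere.
Repeating, we find that $g$ vanishes to infinite order at $0$. Thus $V=\{0\}$.
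\end{proof}

\begin{remk}\label{r.general}
The randomness was used only to show that $L<\infty$ a.s. The same proof
therefore applies to any random analytic function $\sF$ on $D$ and any
nonrandom continuous $\sigma\colon[0,R)\to[0,\infty)$, positive on $(0,R)$,
such that $\sigma\notin L^p(\mu)$ and
\begin{equation}\label{e.general}
\sup_{0<r<R}\E\Bigl[\int_0^1
\log^+\frac{\sigma(r)}{|\sF(re^{2\pi i\theta})|}\,d\theta\Bigr]<\infty\,.
\end{equation}
For example, Nazarov, Nishry, and Sodin \cite[Corollary 1.2]{NNS} proved that
if $\xi_n$ are independent uniform signs and $\sum_n|c_n|^2=1$, then
$\E\int_0^1\bigl|\log|\sum_nc_n\xi_ne^{2\pi in\theta}|\bigr|\,d\theta$ is at
most an absolute constant. Taking $c_n:=a_nr^n/\sigma(r)$ shows that
Theorem~\ref{t.main} also holds with random signs in place of the $\zeta_n$.
This deep estimate is used nowhere else in the present note.
\end{remk}

\begin{proof}[Proof of Theorem~\ref{t.quant}]
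Put $Y:=\av{\sigma/|\sF|}_s$ and $X:=|\zeta_0|\,Y$. We have
$\E[Y]=\E\bigl[1/|\zeta_0|\bigr]=\sqrt\pi$, so a.s.\ $0<Y<\infty$; also a.s.\
$\zeta_0\ne0$. Let $f$ be as in the statement. We may suppose that $f(0)\ne0$
and $\norm{f}_{p,s}<\infty$, and then rescale $f$ so that
$\norm{f}_{p,s}^p=m(s)$. The function $g:=f/\sF$ is analytic for $|z|<s$, and
$\log x\le x-1$ gives
\[
\log\frac{|g|}{Y}
\le\frac1p\Bigl(\frac{|f|^p}{\sigma^p}-1\Bigr)
+\Bigl(\frac{\sigma}{Y|\sF|}-1\Bigr)\,.
\]
Both terms on the right have average $0$. By the sub-mean value inequality,
$|g(0)|\le Y$. That is, $|f(0)|\le a_0X$, which is the asserted inequality.

To bound $\E[X]$, fix $0<|z|<s$, and put $\sG:=\sF(z)/\sigma(|z|)$ and
$\rho:=a_0/\sigma(|z|)\le1$. Then $\zeta_0-\rho\sG$ is independent of $\sG$,
with mean $0$ and variance $1-\rho^2$. Since $\E|\sG|=\sqrt\pi/2$,
\[
\E\bigl[|\zeta_0|^2/|\sG|\bigr]
=\rho^2\,\E|\sG|+(1-\rho^2)\,\E\bigl[1/|\sG|\bigr]\le\sqrt\pi\,.
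\]
Now $|\zeta_0|\le(1+|\zeta_0|^2)/2$ yields
$\E\bigl[|\zeta_0|/|\sG|\bigr]\le\sqrt\pi$. Averaging over $z$ gives
$\E[X]\le\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.union}]
We apply Remark~\ref{r.general} with $(\sH,\sigma^N,p/N)$ in place of
$(\sF,\sigma,p)$. Since $\sigma^N\notin L^{p/N}(\mu)$, only \eqref{e.general}
needs checking. Fix $z\in D\setminus\{0\}$ and put $\sG:=\sF(z)/\sigma(|z|)$.
Factoring a monic polynomial, we write
$\sH(z)/\sigma(|z|)^N=\prod_{j=1}^N(\sG-w_j)$ with nonrandom $w_j\in\C$. The
density of $\sG$ is at most $1/\pi$, so
$\Prob\bigl[|\sG-w_j|<e^{-t}\bigr]\le e^{-2t}$. Hence
\[
\E\Bigl[\log^+\frac{\sigma(|z|)^N}{|\sH(z)|}\Bigr]
\le\sum_{j=1}^N\E\Bigl[\log^+\frac1{|\sG-w_j|}\Bigr]
\le N\int_0^\infty e^{-2t}\,dt=\frac N2\,.\qedhere
\]
\end{proof}

\end{document}
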